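\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Matrix limits and Laplacians for the free spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free real and complex spheres, with their Haar traces, are large $n$ limits of random $n\times n$ approximate solutions of their defining equations. This comes from a rigidity theorem which needs neither convexity nor small coupling: noncommutative variables having radial conjugate variables have a law invariant under $O_N^+$, or under $U_N^+$ in the complex case. For the real sphere the tangential Dirichlet forms converge too. They single out a Laplacian, whose spectrum we compute.
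\end{abstract}

\maketitle

\section*{Introduction}

The free real sphere $S^{N-1}_{\mathbb R,+}$ of Banica and Goswami \cite{bgo} has self-adjoint coordinates subject to the single relation $\sum x_i^2=1$. Its complex analogue $S^{N-1}_{\mathbb C,+}$ is defined by $\sum z_iz_i^*=\sum z_i^*z_i=1$. These are the two largest members of the family of 10 spheres studied by Banica in \cite{ban}. Each carries a unique trace which is invariant under its quantum isometry group, $O_N^+$ or $U_N^+$. We call it the Haar trace, and write it as $\int$.

A central question left open in \cite{bgo}, \cite{ban} is whether these spaces are Riemannian, and in what sense. Their integration is defined by symmetry rather than by a volume. Symmetry also provides the eigenspaces of a Laplacian, but says nothing about the eigenvalues. Das, Franz and Wang \cite{dfw} later showed that the eigenvalues of the invariant Markov generators are parametrized by a number and a measure on $[-1,1]$, and proposed one choice by analogy with the classical sphere.

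There is a natural place to look for the missing geometry. The solutions of $\sum X_i^2=1$ in Hermitian $n\times n$ matrices form a real algebraic subset of a Euclidean space, which is the usual sphere at $n=1$. One would like the free sphere to be the case $n=\infty$. To make sense of this we thicken the equation, and consider the probability measure
$$d\mathbb P_{n,\beta}\propto\exp\left(-\beta n\Tr\Big(\sum_iX_i^2-1\Big)^2\right)dX$$
In the complex case we add up the penalties for the two equations, so that we are sampling the Kraus operators of an approximately unital and trace preserving channel.

The difficulty is that this is a non-convex multi-matrix model at low temperature. For small perturbations of the Gaussian model, and for suitably convex potentials, the limiting law is the unique solution of the Schwinger--Dyson equations \cite{gm1}, \cite{gsh}, and so it inherits their symmetries. The planar algebra models of \cite{gjs} are also set in the perturbative regime. At low temperature, Guionnet and Maurel-Segala \cite{gm2} showed that for a large class of potentials the limit points still solve these equations, but no general uniqueness theorem is available. Moreover, at finite $n$ the model is only invariant under $O_N$, and even this symmetry might break in the limit.

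We will establish three things:
\begin{enumerate}
\item The symmetry does not break, and in the limit it grows from $O_N$ to $O_N^+$.
\item The Haar trace is the limit of the measures $\mathbb P_{n,\beta}$.
\item The Euclidean metric on matrices determines a Laplacian on the free sphere.
\end{enumerate}

The first point is a general fact about conjugate variables, in the sense of Voiculescu \cite{vo1}. Unlike the characterization of infinite quantum rotatable sequences by Curran \cite{cur}, it concerns a fixed finite number of variables.

\begin{thma}
Let $N\geq2$. If self-adjoint elements $x_1,\ldots,x_N$ of a tracial von Neumann algebra have conjugate variables of the form $x_iF+Fx_i$, with $F\in L^2$, then their joint law is $O_N^+$-invariant. In particular, for any real polynomial $V$ of degree $\geq2$ with positive leading coefficient, any large $n$ limit point of the model $\exp(-n\Tr V(\sum X_i^2))dX$ is almost surely $O_N^+$-invariant. The complex analogues hold, with $U_N^+$.
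\end{thma}

\begin{thmb}
Let $N\geq2$. For both free spheres, any noncommutative polynomial $P$, and any $\beta\geq2$, we have, with a constant depending only on $N,P$:
$$\limsup_{n\to\infty}\ \mathbb E_{n,\beta}\left|\tr P(X)-\int P\right|\leq C\sqrt{\frac{\log\beta}{\beta}}$$
\end{thmb}

The next statement uses the numbers $d_0=1$, $d_1=N$, $d_{k+1}=Nd_k-d_{k-1}$, which are the dimensions of the spaces $E_k$ of spherical harmonics, and their alternating sums:
$$g_k=d_k-d_{k-1}+\ldots+(-1)^kd_0$$

\begin{thmc}
Let $N\geq3$. As $n\to\infty$ and then $\beta\to\infty$, the energy of $P(X)$ along the level set of $\sum X_i^2$ through $X$ converges in mean to $\langle\Delta P,P\rangle$. Here $\Delta$ is the operator on $L^2(S^{N-1}_{\mathbb R,+})$ which acts on $E_k$ by the scalar
$$\lambda_k=\sum_{j=0}^{k-1}\frac{d_{j+1}-d_j}{g_j}$$
In particular $\lambda_1=N-1$, $\lambda_2=\frac{N(2N-3)}{N-1}$, and $\lambda_k\sim k\sqrt{N^2-4}$.
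\end{thmc}

This is not the operator proposed in \cite{dfw}. We will see, however, that the latter is, up to a constant, the part of $\Delta$ which is transverse to unitary conjugation.

The main step is a time averaging argument, which removes $F$ from the Schwinger--Dyson equations. The derivations that it uses are modelled on Voiculescu's liberation derivation \cite{vo2}, and the motions behind them are analogues of Goldman's twist flows \cite{gol}. We conclude with a generation theorem of Chirvasitu \cite{chi}. The closest relative of Theorem B that we know is Magee's theorem on random unitary representations of surface groups \cite{mag}, which concerns a different relation, and has a different proof. Note that Magee imposes his relation exactly, while we always let $n\to\infty$ before $\beta\to\infty$. We do not prove that the two limits can be exchanged.

Sections 1-2 deal with radial variables and their symmetry, sections 3-4 with the matrix models, and sections 5-6 with the Laplacian and with some remaining questions.

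\medskip

\noindent {\bf Formalism and notations.} A tracial von Neumann algebra $(M,\tau)$ has a faithful normal tracial state. The law of a tuple in $M$ is the functional $P\to\tau(P(x))$ on noncommutative polynomials, and we often omit $x$. On matrices, $\tr=\frac{1}{n}\Tr$.

Derivations with values in a tensor square follow the rule $\delta(PQ)=\delta(P)(1\otimes Q)+(P\otimes1)\delta(Q)$. The free difference quotients are given by $\partial_ix_j=\delta_{ij}1\otimes1$. In the complex case $z_i,z_i^*$ are independent letters, with difference quotients $\partial_i,\bar\partial_i$.

A law is invariant under a quantum group $G\subset O_N^+$, with fundamental corepresentation $u$, when each moment vector
$$\sum_{i_1\ldots i_k}\tau(x_{i_1}\ldots x_{i_k})\,e_{i_1}\otimes\ldots\otimes e_{i_k}$$
is fixed by $u^{\otimes k}$. For $G\subset U_N^+$ we use all the $*$-moments, and the corresponding tensor products of $u,\bar u$. The vectors fixed by $O_N^+$ are spanned by the vectors $\xi_\pi$ associated to the noncrossing pairings. The same holds for $U_N^+$, with each string joining $u$ to $\bar u$. See \cite{bco}.

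\section{Radial variables}

A density on $\mathbb R^N$ whose logarithmic gradient points in the radial direction is constant on spheres. Here is the free version of this hypothesis:

\begin{definition}
Consider a tracial von Neumann algebra $(M,\tau)$.
\begin{enumerate}
\item A tuple of self-adjoint elements $x_1,\ldots,x_N\in M$ is radial if there is $F\in L^2(M)$ such that, for any $i$ and any polynomial $P$:
$$(\tau\otimes\tau)(\partial_iP)=\tau(Fx_iP+FPx_i)$$
\item A tuple $z_1,\ldots,z_N\in M$ is complex radial if there are $F,G\in L^2(M)$ such that, for any $i$ and any $*$-polynomial $P$:
\begin{eqnarray*}
(\tau\otimes\tau)(\partial_iP)&=&\tau(FPz_i^*+Gz_i^*P)\\
(\tau\otimes\tau)(\bar\partial_iP)&=&\tau(Fz_iP+GPz_i)
\end{eqnarray*}
\end{enumerate}
\end{definition}

These conditions behave well under linear changes of variables:

\begin{proposition}
Radial tuples are stable under the action of $O_N$, and complex radial tuples under that of $U_N$. If $x$ is radial and $j\neq k$, then the single element $z=x_j+ix_k$ is complex radial.
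\end{proposition}

\begin{proof}
For $y=gx$ with $g\in O_N$, the difference quotient in $y_i$ is $\sum_jg_{ij}\partial_j$, so the equations for $y$ are linear combinations of those for $x$. For $g\in U_N$ the difference quotients are $\sum_j\bar g_{ij}\partial_j$ and $\sum_jg_{ij}\bar\partial_j$, with the same conclusion. Finally, the difference quotients in $z,z^*$ are $\frac12(\partial_j\mp i\partial_k)$, and this gives (2), with both multipliers equal to $F/2$.
\end{proof}

We next rewrite the equations in terms of motions which conjugate the square of one coordinate, and leave the other terms of the sphere equations unchanged.

\begin{proposition}
Fix an index $i$, and define a polynomial $a$ and a derivation $\delta$, vanishing on the letters of index $\neq i$, as follows:
\begin{enumerate}
\item In the real case, $a=x_i^2$, and $\delta x_i=1\otimes x_i-x_i\otimes1$.
\item In the complex case, $a=z_iz_i^*$, and $\delta z_i=1\otimes z_i$, $\delta z_i^*=-z_i^*\otimes1$.
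\end{enumerate}
Then $\delta a=1\otimes a-a\otimes1$, and in the complex case $\delta(z_i^*z_i)=0$. For a radial, respectively complex radial tuple, and any polynomial $P$, we have:
$$(\tau\otimes\tau)(\delta P)=\tau(F[P,a])$$
\end{proposition}

\begin{proof}
The first assertions follow from the Leibniz rule. We drop the index $i$. In the real case, apply the radial equation to $Px-xP$. The two terms $\tau(P)$ cancel, so for a word $P$ the left side is:
$$\sum_{P=P_1xP_2}\big(\tau(P_1)\tau(P_2x)-\tau(xP_1)\tau(P_2)\big)=(\tau\otimes\tau)(\delta P)$$
The right side is $\tau(Fx[P,x]+F[P,x]x)=\tau(F[P,x^2])$.

In the complex case, apply the first equation to $Pz$, the second to $z^*P$, and subtract. Again the terms $\tau(P)$ cancel, and on the left we obtain:
$$\sum_{P=P_1zP_2}\tau(P_1)\tau(P_2z)-\sum_{P=P_1z^*P_2}\tau(z^*P_1)\tau(P_2)=(\tau\otimes\tau)(\delta P)$$
On the right the terms $\tau(Gz^*Pz)$ cancel, leaving $\tau(F[P,zz^*])$.
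\end{proof}

The unknown multiplier now appears only against commutators with $a$. By making these commutators small, we will obtain an equation from which it is absent.

\begin{theorem}
In the setting of Proposition 1.3, let $E$ be the trace preserving conditional expectation onto $W^*(a)$. For any polynomial $W$, with $\delta W=\sum W'\otimes W''$, we have:
$$\sum E(W')E(W'')=0$$
\end{theorem}

\begin{proof}
We proceed in three steps.

\underline{1. Inserting functions of $a$.} For a polynomial $f$ in one variable we have $\delta f(a)=1\otimes f(a)-f(a)\otimes1$. Thus, with $P=f(a)Wg(a)$:
\begin{eqnarray*}
\delta P&=&1\otimes P-f(a)\otimes Wg(a)+\sum f(a)W'\otimes W''g(a)\\
&&+\ f(a)W\otimes g(a)-P\otimes1
\end{eqnarray*}
Write $\delta W+W\otimes1-1\otimes W=\sum_kA_k\otimes B_k$. Proposition 1.3 then reads:
$$\sum_k\tau(f(a)A_k)\,\tau(g(a)B_k)=\tau\big(Ff(a)[W,a]g(a)\big)$$
No derivative of $f,g$ appears here, so by normality the formula extends to all bounded Borel functions $f,g$.

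\underline{2. Averaging in time.} Let $\mu$ be the law of $a$, and write $E(A_k)=\alpha_k(a)$, $E(B_k)=\beta_k(a)$, with $\alpha_k,\beta_k$ bounded. For $\eta>0$ and $\varphi$ bounded, set:
$$K_\eta\varphi(s)=\int\frac{2\eta}{\eta^2+(s-s')^2}\,\varphi(s')\,d\mu(s')$$
Take $f(s)=h(s)e^{its}$ and $g(s)=e^{-its}$, with $h$ bounded, multiply by $e^{-\eta|t|}$, and integrate over $t\in\mathbb R$. The operator $T=[a,\cdot\,]$ on $L^2(M)$ is bounded and self-adjoint, and $e^{itT}$ is the conjugation by $e^{ita}$. We therefore obtain:
$$\int h\sum_k\alpha_kK_\eta\beta_k\,d\mu=-\tau\big(Fh(a)W_\eta\big),\qquad W_\eta=\frac{2\eta T}{\eta^2+T^2}\,W$$
The function $2\eta\omega/(\eta^2+\omega^2)$ is bounded by $1$, and tends to $0$ with $\eta$ for every real $\omega$, including $\omega=0$. By the spectral theorem, $\|W_\eta\|_2\to0$. Taking the supremum over $\|h\|_\infty\leq1$ gives:
$$\Big\|\sum_k\alpha_kK_\eta\beta_k\Big\|_{L^1(\mu)}\leq\|F\|_2\|W_\eta\|_2\to0$$
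In particular this sum tends to $0$ almost everywhere, along some sequence $\eta\to0$.

\underline{3. Differentiation.} Let $I_r=[s-r,s+r]$. By the differentiation theory of measures \cite[Chapter 2]{mat}, for $\mu$-almost every $s$ we have $\liminf_{r\to0}\mu(I_r)/r>0$, and the $\mu$-average of $\beta_k$ over $I_r$ tends to $\beta_k(s)$. Fix such a point $s$.

Since $K_\eta1(s)\geq\mu(I_\eta)/\eta$, the numbers $K_\eta1(s)$ stay away from $0$. The kernel of $K_\eta$ is a positive superposition of the indicator functions of the intervals $I_r$, and for fixed $r_0>0$ the radii $r\geq r_0$ contribute $O(\eta)$. It follows that:
$$\frac{K_\eta\beta_k(s)}{K_\eta1(s)}\to\beta_k(s)$$
Dividing the conclusion of step 2 by $K_\eta1(s)$, we get $\sum_k\alpha_k\beta_k=0$ almost everywhere. The contributions of $W\otimes1$ and $-1\otimes W$ to this sum cancel, and the result follows.
\end{proof}

\section{Quantum symmetry}

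We now turn Theorem 1.4 into a vanishing result for moments. Call a word in $z_i,z_i^*$ nontrivial if its image in the free group $\mathbb F_N$, with $z_i^*$ sent to the inverse of $z_i$, is not the unit. Likewise, call a word in the $x_i$ nontrivial if its image in $\mathbb Z_2^{*N}$ is not the unit.

\begin{proposition}
For a complex radial tuple, with $N\geq1$, all nontrivial words have trace $0$.
\end{proposition}

\begin{proof}
Consider products of letters $z_j,z_j^*$ and of blocks $a_j=z_jz_j^*$, $b_j=z_j^*z_j$. The weight of such a product is the number of its letters, with the blocks not counted. We show by induction on $l$ that a nontrivial product of weight $l$ has trace $0$. There are no such products of weight $0$.

Let $w$ be nontrivial, of weight $l$. By taking adjoints and rotating, we can assume $w=z_iv$. Write $z=z_i$, and let $a,\delta,E$ be associated to the index $i$. If $y$ is a nontrivial product of weight $<l$, the induction hypothesis gives, for any $m\geq0$:
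$$\tau(a^my)=0,\qquad\tau(a^mzyz^*)=\tau(b_i^{m+1}y)=0$$
Thus $E(y)=E(zyz^*)=0$.

We apply Theorem 1.4 to $w$. All the blocks other than $a$ are killed by $\delta$. A block $a$, appearing as $w=w_1aw_2$, contributes $E(w_1)E(aw_2)-E(w_1a)E(w_2)=0$. So only the letters $z,z^*$ contribute, and separating the initial one gives:
$$E(w)=\sum_{v=v_1z^*v_2}E(zv_1z^*)E(v_2)-\sum_{v=v_1zv_2}E(zv_1)E(zv_2)$$
In the first sum, $v_1$ or $v_2$ is nontrivial. In the second, $zv_1$ or $zv_2$ is nontrivial. All of these have weight $<l$, so every term vanishes. Thus $E(w)=0$, and $\tau(w)=0$.
\end{proof}

The real case has one more term, and this is where a second coordinate is needed.

\begin{proposition}
For a radial tuple, with $N\geq2$, all nontrivial words have trace $0$.
\end{proposition}

\begin{proof}
Fix a coordinate $x=x_j$, choose $k\neq j$, and set $z=x_j+ix_k$. By Propositions 1.2 and 2.1, the words of odd length in $z,z^*$ have trace $0$. Since $x=(z+z^*)/2$, the odd moments of $x$ vanish. Hence $E(x)=0$, where $E$ is the expectation onto $W^*(x^2)$.

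We now repeat the above induction, with letters $x_j$ and blocks $x_j^2$. Let $w=xv$ be nontrivial, of weight $l$. As before, $E(y)=E(xyx)=0$ for any nontrivial $y$ of weight $<l$, and the blocks do not contribute to Theorem 1.4. We obtain:
$$E(w)=E(x)E(v)+\sum_{v=v_1xv_2}\big(E(xv_1x)E(v_2)-E(xv_1)E(xv_2)\big)$$
The first term vanishes because $E(x)=0$, and the others by induction.
\end{proof}

The statement is false at $N=1$. A standard semicircular variable shifted by $3$ is radial, with $F=(x-3)/(2x)$, and is not centered.

The diagonal tori $\widehat{\mathbb Z_2^{*N}}\subset O_N^+$ and $\widehat{\mathbb F_N}\subset U_N^+$ fix precisely the tensors supported by the trivial words. To pass from them to the whole quantum groups, we use the following result of Chirvasitu \cite[Section 3]{chi}:

\begin{theorem}
For $N\geq2$, the quantum group $O_N^+$ is topologically generated by $O_N$ and $\widehat{\mathbb Z_2^{*N}}$, and $U_N^+$ by $U_N$ and $\widehat{\mathbb F_N}$. Equivalently, in each case, a tensor fixed by both subgroups is fixed by the whole quantum group.
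\end{theorem}

This gives the first assertion of Theorem A:

\begin{theorem}
Let $N\geq2$. The law of a radial tuple is $O_N^+$-invariant, and the law of a complex radial tuple is $U_N^+$-invariant.
\end{theorem}

\begin{proof}
By Propositions 2.1 and 2.2, the law is invariant under the corresponding quantum torus. In particular it is invariant under the diagonal matrices in $O_N$, respectively $U_N$. By Proposition 1.2 this also applies to every rotated tuple, so the law is invariant under all conjugates of diagonal matrices. These generate $O_N$, respectively $U_N$, and we conclude by Theorem 2.3.
\end{proof}

\section{Matrix models}

From now on $N\geq2$. Let $V$ be a real polynomial of degree $\geq2$, with positive leading coefficient, and fix $\kappa,c>0$ such that $V'(t)\geq\kappa t-c$ for all $t\geq0$.

\begin{definition}
The real and complex models with potential $V$ are the following probability measures, on $N$-tuples of Hermitian, respectively arbitrary, $n\times n$ matrices:
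\begin{enumerate}
\item The normalization of $e^{-n\Tr V(S)}dX$, where $S=\sum X_i^2$.
\item The normalization of $e^{-n\Tr V(S)-n\Tr V(S')}dX$, where $S=\sum X_iX_i^*$, $S'=\sum X_i^*X_i$.
\end{enumerate}
A limit point of the model is a limit in distribution, along a subsequence $n\to\infty$, of the random functional $P\to\tr P(X)$, for the topology of pointwise convergence.
\end{definition}

A limit point can be random, since no concentration property is known in advance. The two results below are of a standard type, see \cite{gm2}. We include the proofs because we need bounds which are uniform in the coupling.

By a trace polynomial we mean a polynomial in the normalized traces of words. Set $F=V'(S)$ and $G=V'(S')$. For each equation in Definition 1.1, with test polynomial $P$, let $\Theta$ be the trace polynomial obtained as left side minus right side. Integrating by parts gives, for any trace polynomial $\varphi$,
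\begin{equation}\label{ibp}
\mathbb E(\Theta\varphi)=-n^{-2}\,\mathbb E(\varphi')
\end{equation}
where $\varphi'$ is the derivative of $\varphi$ when the letter concerned moves in the direction $P(X)$. This is again a trace polynomial, whose coefficients do not depend on $n$.

\begin{lemma}
Set $m_k=\tr S^k$ and $C=\max(2c,N+2)/\kappa$. There are sums $\Theta_k$ of trace polynomials of the above type such that, for any matrix tuple and any $k\geq0$:
$$m_{k+2}+\frac{\Theta_k}{\kappa}\leq C\Big(m_{k+1}+\sum_{p=0}^km_pm_{k-p}\Big)$$
Each trace polynomial has all its moments bounded, independently of $n$, and with $V$ entering the bounds only through $C$.
\end{lemma}

\begin{proof}
In the real case we use the $i$-th equation with $P=X_iS^k$, and sum over $i$. Since $F\geq\kappa S-c\geq-c$, the right side is:
$$\tr(FS^{k+1})+\sum_i\tr(FX_iS^kX_i)\geq\kappa m_{k+2}-2c\,m_{k+1}$$
The left side is:
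$$Nm_k+\sum_{p+q=k-1}\Big(m_{p+1}m_q+\sum_i\tr(X_iS^p)\tr(X_iS^q)\Big)$$
By Cauchy--Schwarz, $\sum_i|\tr(X_iS^p)|^2\leq m_pm_{p+1}$. The inner sum over $i$ is therefore at most $\frac12(m_{p+1}m_q+m_pm_{q+1})$, and the left side is at most $(N+2)\sum_pm_pm_{k-p}$.

In the complex case we use the equation for $\partial_i$, with $P=S^kX_i$. The right side is
$$\tr(FS^{k+1})+\sum_i\tr(GX_i^*S^kX_i)\geq\kappa m_{k+2}-2c\,m_{k+1}$$
and the left side is $Nm_k+\sum_{p+q=k-1}m_pm_{q+1}$. This proves the inequality in both cases.

Now $\mathbb E\Theta_k=0$ by \eqref{ibp}, and $m_pm_{k-p}\leq m_k$ by H\"older, so:
$$\mathbb Em_{k+2}\leq C\,\mathbb Em_{k+1}+C(k+1)\,\mathbb Em_k$$
At $k=0$, together with $m_1^2\leq m_2$, this bounds $\mathbb Em_1$ and $\mathbb Em_2$. By induction it bounds all the $\mathbb Em_k$. Finally, $X_iX_i^*\leq S$ and H\"older give $|\tr w|^{2r}\leq m_{rl}$ for any word $w$ of length $l$ and any integer $r\geq1$, and the last assertion follows.
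\end{proof}

We can now complete the proof of Theorem A:

\begin{theorem}
Every subsequence of the model has limit points. Any limit point is almost surely the law of a radial, respectively complex radial tuple, with norms bounded in terms of $C$. In particular, it is almost surely invariant under $O_N^+$, respectively $U_N^+$.
\end{theorem}

\begin{proof}
Lemma 3.2 gives tightness. A limit point $\tau$ is almost surely unital, positive and tracial, these conditions being closed. Formula \eqref{ibp} with $\varphi=\bar\Theta$ gives $\mathbb E|\Theta|^2=O(n^{-2})$. Thus, almost surely, $\tau$ satisfies all the equations in Definition 1.1, with $F=V'(S)$ and $G=V'(S')$.

It remains to prove boundedness. The inequality in Lemma 3.2 passes to the limit, where $\Theta_k=0$. At $k=0$ it gives $m_1^2\leq C(m_1+1)$, so $m_1\leq C+1$. With $R=2C+1$, the recurrence for the Catalan numbers then gives, by induction:
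$$m_k\leq\frac{R^k}{k+1}\binom{2k}{k}\leq(4R)^k$$
Hence the coordinates act boundedly in the GNS representation of $\tau$, with norms at most $2\sqrt R$. The resulting tuple is radial, respectively complex radial, and Theorem 2.4 applies.
\end{proof}

\section{Convergence to the spheres}

We now take $V(t)=\beta(t-1)^2$, with $\beta\geq1$, and obtain the measures $\mathbb P_{n,\beta}$. Here $\kappa=c=2\beta$, so $C\leq N+2$, and the bounds in section 3 are uniform in $\beta$. The density is proportional to $e^{-\beta n^2U}$, where in the real and complex cases respectively:
$$U=\tr(S-1)^2,\qquad U=\tr(S-1)^2+\tr(S'-1)^2$$

We first check that the equations of the sphere are nearly satisfied.

\begin{lemma}
For $\beta\geq2$ and any $n$ we have $\mathbb E_{n,\beta}(U)\leq C_N\,\beta^{-1}\log\beta$.
\end{lemma}

\begin{proof}
Let $I_\beta=\int e^{-\beta n^2U}dX$. The integral is over a space of real dimension $d\leq2Nn^2$. By Jensen's inequality:
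$$\frac{\beta n^2}{2}\,\mathbb E_{n,\beta}(U)\leq\log\frac{I_{\beta/2}}{I_\beta}\leq\log\frac{I_1}{I_\beta}$$
Let $Q$ be the homogeneous quartic part of $U$, so that $U\geq Q/2-2$. The tuple $X^0=(1,0,\ldots,0)$ lies on the sphere, so there is a constant $A$, depending only on $N$, with:
$$\beta\,U(X^0+\beta^{-1/2}Y)\leq A(1+Q(Y))$$
By changing variables, and then by using the homogeneity of $Q$, we get:
\begin{eqnarray*}
I_\beta&\geq&\beta^{-d/2}e^{-An^2}\int e^{-An^2Q}dY\\
&=&\beta^{-d/2}e^{-An^2}(2A)^{-d/4}\int e^{-n^2Q/2}dY\\
&\geq&\beta^{-d/2}e^{-(A+2)n^2}(2A)^{-d/4}I_1
\end{eqnarray*}
Thus $\log(I_1/I_\beta)=O(n^2\log\beta)$, as required.
\end{proof}

The other ingredient is a quantitative form of the uniqueness of the Haar trace, whose exact form is \cite[Proposition 6.3]{ban}.

\begin{lemma}
If the law $\tau$ of a tuple with norms $\leq r$ is invariant under $O_N^+$, respectively $U_N^+$, then for any polynomial $P$ we have, with a constant depending on $N,P,r$:
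$$\left|\tau(P)-\int P\right|\leq C\,U(\tau)^{1/2}$$
\end{lemma}

\begin{proof}
Fix a length $k$, and in the complex case a pattern of $*$ exponents. Let $v,v_0$ be the corresponding moment vectors of $\tau$ and of the Haar trace. Both lie in the span of the vectors $\xi_\pi$, with $\pi$ noncrossing.

The number $\langle v,\xi_\pi\rangle$ is the trace of the sum of all the words whose indices are matched by $\pi$. A noncrossing pairing has two adjacent paired legs, and summing over their common index produces $S$ or $S'$. Replacing this factor by $1$ makes an error $O(U^{1/2})$. By iterating we get $\langle v,\xi_\pi\rangle=1+O(U^{1/2})$, and in the same way $\langle v_0,\xi_\pi\rangle=1$. Since $v-v_0$ lies in the finite dimensional span of the $\xi_\pi$, it follows that $\|v-v_0\|=O(U^{1/2})$.
\end{proof}

Putting these together, we obtain Theorem B, along with a consequence needed below:

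\begin{theorem}
For any polynomial $P$ and any $\beta\geq2$ we have:
$$\limsup_{n\to\infty}\ \mathbb E_{n,\beta}\left|\tr P(X)-\int P\right|\leq C\sqrt{\frac{\log\beta}{\beta}}$$
As $n\to\infty$ and then $\beta\to\infty$, any trace polynomial converges in every $L^p$, $p<\infty$, to its value on the Haar trace.
\end{theorem}

\begin{proof}
Choose a subsequence which realizes the upper limit, and along which the model has a limit point $\tau$. By Lemma 3.2 the trace polynomials are uniformly integrable. So the upper limit equals $\mathbb E|\tau(P)-\int P|$, and by Lemma 4.1 we have $\mathbb EU(\tau)\leq C_N\beta^{-1}\log\beta$. The estimate now follows from Theorem 3.3, Lemma 4.2 and Cauchy--Schwarz. The last assertion follows from it, and from the moment bounds in Lemma 3.2.
\end{proof}

\section{The Laplacian}

In this section we consider the real sphere, with $N\geq3$. Its coordinates $x_i$ act in the GNS representation of the Haar trace $\tau$. They generate a $*$-algebra $\mathcal A$, and a von Neumann algebra $M$. As in \cite{bgo}, \cite{ban}, let $H_k\subset\mathcal A$ consist of the polynomials of degree $\leq k$, and set $E_k=H_k\ominus H_{k-1}$.

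Let $\mu$ be the law of $x_1$. By a theorem of Banica, Collins and Zinn-Justin \cite{bcz}, its support is $[-2/\sqrt{N+2},2/\sqrt{N+2}]$, which is contained in $(-1,1)$.

We recall why the $E_k$ are inequivalent irreducible representations of $O_N^+$, of dimensions $d_k$. In the free algebra modulo the ideal generated by $\sum x_i^2-1$, the $k$-th quotient of the degree filtration is a quotient of $u^{\otimes k}$ on which all the insertions of $\sum e_i\otimes e_i$ vanish. It is thus a quotient of the $k$-th irreducible representation \cite{ba0}, which has dimension $d_k$. It maps onto $E_k$, which is nonzero because $\mathcal A$ is infinite dimensional, so these maps are isomorphisms. This also shows that $\sum x_i^2=1$ is the only relation in $\mathcal A$.

We work in $M\bar\otimes M^{op}$, with the trace $\tau\otimes\tau$, and we set $\Gamma=\sum_ix_i\otimes x_i$. Let $p_k$ be the orthonormal polynomials of $\mu$, with $p_k(1)>0$, and set $q_k=p_k/\sqrt{d_k}$. The recurrence below is known from \cite{dfw}, and we derive it along with the other facts that we need.

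\begin{lemma}
We have $p_k(x_1)\in E_k$ and $q_k(1)=1$, and, with $g_{-1}=0$:
$$d_k\,t\,q_k=g_kq_{k+1}+g_{k-1}q_{k-1}$$
The law of $\Gamma$ is $\mu$. For $\varphi$ continuous on the support of $\mu$, the conditional expectation of $\varphi(\Gamma)$ onto $W^*(x_1)\bar\otimes W^*(x_1)=L^\infty(\mu\otimes\mu)$ is the following series, convergent in $L^2$:
$$\sum_k\left(\int\varphi q_k\,d\mu\right)p_k(s)p_k(t)$$
\end{lemma}

\begin{proof}
Let $f_k=\sum\xi\otimes\xi^*$, with $\xi$ ranging over an orthonormal basis of $E_k$. These elements are orthogonal, and $\|f_k\|_2^2=d_k$. If we identify $\xi\otimes\zeta^*$ with the corresponding rank one operator on $L^2(M)$, then $f_k$ is the projection onto $E_k$.

We have $\Gamma^m=\sum w\otimes w^*$, the sum being over the words of length $m$. This corresponds to $T_mT_m^*$, where $T_m:(\mathbb C^N)^{\otimes m}\to H_m$ is the intertwiner sending basis tensors to words. By Schur's lemma, $\Gamma^m$ is a combination of $f_0,\ldots,f_m$, and the coefficient of $f_m$ is nonzero. Thus $f_k=d_k\tilde q_k(\Gamma)$, for a polynomial $\tilde q_k$ of degree $k$, and the $\sqrt{d_k}\,\tilde q_k$ are orthonormal for the law of $\Gamma$. The functional $a\otimes b\to\tau(ab)$ sends $\Gamma^m$ to $1$ and $f_k$ to $d_k$, so $\tilde q_k(1)=1$.

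Evaluating the second leg at the point $(1,0,\ldots,0)$ sends $\Gamma$ to $x_1$, and $f_k$ into $E_k$. Hence $\tilde q_k(x_1)\in E_k$. So $\tilde q_k$ has mean zero for $k\geq1$, both for $\mu$ and for the law of $\Gamma$. These two laws therefore agree, and $\tilde q_k=q_k$.

Since $\mu$ is symmetric, we have $tq_k=a_kq_{k+1}+b_kq_{k-1}$, with $b_0=0$. Orthogonality gives $d_ka_k=d_{k+1}b_{k+1}$, and evaluation at $1$ gives $a_k+b_k=1$. Thus $d_ka_k=g_k$.

Finally, $\varphi(\Gamma)=\sum_k(\int\varphi q_k\,d\mu)f_k$. By choosing an orthonormal basis of $E_k$ which contains $p_k(x_1)$, we see that the conditional expectation of $f_k$ is $p_k(s)p_k(t)$.
\end{proof}

In particular $\|\Gamma\|<1$. The differential of $\sum x_i^2$ is the row $D=(D_1,\ldots,D_N)$, where $D_i=x_i\otimes1+1\otimes x_i$, and $DD^*=2(1+\Gamma)$ is invertible. This is the smoothness property which allows us to project onto the tangent directions:

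\begin{definition}
The tangent projection of the free sphere, and its Dirichlet form, are
$$\Pi=1-D^*(DD^*)^{-1}D,\qquad\mathcal E(P,Q)=(\tau\otimes\tau)\big(\partial P\;\Pi\;(\partial Q)^*\big)$$
where $\Pi\in M_N(M\bar\otimes M^{op})$, and $\partial P$ is the row $(\partial_1P,\ldots,\partial_NP)$.
\end{definition}

The form is well-defined on $\mathcal A$, because $\partial(a(\sum x_i^2-1)b)=(a\otimes b)D$ over the sphere, and $D\Pi=0$. It comes from a derivation, as in Cipriani and Sauvageot \cite{csa}.

For a tuple $X$ of Hermitian matrices, consider now the tangent space to the level set of $\sum X_i^2$ through $X$, with the Euclidean norm $\|H\|^2=\sum\Tr H_i^2$:
$$T_X=\Big\{H\ \Big|\ H_i=H_i^*,\ \sum_i(X_iH_i+H_iX_i)=0\Big\}$$
The energy of the matrix valued function $P$ along this level set, at the point $X$, is
$$\mathcal E_X(P)=\frac{1}{n^2}\sum_H\Tr\big(dP_X(H)\,dP_X(H)^*\big)$$
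with $H$ ranging over an orthonormal basis of $T_X$. At $n=1$ this is the squared length of the usual spherical gradient.

\begin{theorem}
For any polynomial $P$ we have:
$$\lim_{\beta\to\infty}\limsup_{n\to\infty}\ \mathbb E_{n,\beta}\big|\mathcal E_X(P)-\mathcal E(P,P)\big|=0$$
\end{theorem}

\begin{proof}
Identify $M_n\otimes M_n^{op}$ with the algebra of linear maps on $M_n$. Then $dP_X$ is $\partial P$ evaluated at $X$, and the complexification of $T_X$ is the kernel of $D$ evaluated at $X$. With $\Pi_X$ being the projection onto this kernel, we have:
$$\mathcal E_X(P)=(\tr\otimes\tr)\big(\partial P\;\Pi_X\;(\partial P)^*\big)$$
Set $L=DD^*$. For a real polynomial $r$, let $\mathcal E^r_X(P)$ be obtained by replacing $\Pi_X$ with $1-D^*r(L)D$. The difference of these two operators vanishes on $\ker D$, and on the orthogonal complement it is unitarily equivalent to a restriction of $1-Lr(L)$. Therefore:
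$$|\mathcal E_X(P)-\mathcal E_X^r(P)|\leq\|\partial P(\partial P)^*\|_2\,\|1-Lr(L)\|_2$$
The same estimate holds over the free sphere. Now $\mathcal E_X^r(P)$ and the squares of the two norms are trace polynomials, so Theorem 4.3 applies to them. Over the free sphere $L$ is invertible, so we can choose $r$ making $\|1-Lr(L)\|_2$ arbitrarily small there, and this gives the result.
\end{proof}

It remains to diagonalize the limiting form. We begin with its eigenspaces:

\begin{proposition}
There are numbers $\lambda_k\geq0$ such that $\mathcal E(P,Q)=\langle\Delta P,Q\rangle$, where $\Delta$ acts on $E_k$ by $\lambda_k$.
\end{proposition}

\begin{proof}
By Schur's lemma it is enough to prove that the form is $O_N^+$-invariant. So let $P=x_{i_1}\ldots x_{i_k}$ and $Q=x_{j_1}\ldots x_{j_l}$. We must show that $\mathcal E(P,Q)$, as a function of the indices of $PQ^*$, is a combination of noncrossing pairings. This is true for the moments of $\tau$, and this class of functions is stable under rotation, concatenation, and contraction of adjacent indices.

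The summand $1$ in $\Pi$ gives the following terms, with the subscripts indicating subwords:
$$\delta_{i_aj_b}\,\tau(P_{<a}Q_{<b}^*)\,\tau(P_{>a}Q_{>b}^*)$$
Here the string joining $i_a,j_b$ separates the two traces, so these terms have the required form. For the other summand, we have:
$$\partial P\,D^*=\sum_a(P_{\leq a}\otimes P_{>a}+P_{<a}\otimes P_{\geq a})$$
We expand $(1+\Gamma)^{-1}$ as a norm convergent geometric series. The resulting terms are multiples of
$$\sum_{|w|=m}\tau(Q_1^*P_1w)\,\tau(w^*P_2Q_2^*)$$
where $P=P_1P_2$ and $Q=Q_1Q_2$. The sum over $w$ is a nested sequence of contractions of adjacent indices, and $Q_1^*P_1P_2Q_2^*$ is a rotation of $PQ^*$. So these terms have the required form as well.
\end{proof}

The following computation, together with Theorem 5.3, proves Theorem C:

\begin{theorem}
We have $\lambda_0=0$, and for any $k\geq0$:
$$\lambda_{k+1}-\lambda_k=\frac{d_{k+1}-d_k}{g_k}$$
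These differences are positive, and tend to $\sqrt{N^2-4}$.
\end{theorem}

\begin{proof}
Clearly $\lambda_0=0$. Summing $\mathcal E(x_i,x_i)$ over $i$ gives the trace of $\Pi$, so $\lambda_1=N-1$. For the other eigenvalues we use functions of $x_1$.

\underline{1. The kernel.} By Lemma 5.1, the conditional expectation of $\Pi_{11}$ is:
$$\rho(s,t)=1-(s+t)^2\sum_kc_kp_k(s)p_k(t),\qquad c_k=\frac12\int\frac{q_k(t)}{1+t}\,d\mu(t)$$
Since $d_k=g_k+g_{k-1}$, the recurrence can be written as:
$$d_k(1+t)q_k=g_k(q_{k+1}+q_k)+g_{k-1}(q_k+q_{k-1})$$
Dividing by $2(1+t)$ and integrating, we get by induction $g_k(c_k+c_{k+1})=(-1)^k/2$. Hence the numbers $\gamma_k=c_k+2c_{k+1}+c_{k+2}$ are given by:
$$2\gamma_k=(-1)^k\left(\frac{1}{g_k}-\frac{1}{g_{k+1}}\right)$$
The integral of $t^m\sum_kc_kp_k(s)p_k(t)$ with respect to $t$ is $c_ms^m$ plus lower terms. It follows that $\int t^j\rho(s,t)\,d\mu(t)$ is $-\gamma_js^{j+2}$ plus lower terms.

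\underline{2. Second differences.} For real polynomials $f,h$, with $\tilde f(s,t)=\frac{f(s)-f(t)}{s-t}$, we have:
$$\mathcal E(f(x_1),h(x_1))=\iint\tilde f\,\tilde h\,\rho\;d\mu\,d\mu$$
With $r(s,t)=(f'(s)-\tilde f(s,t))/(s-t)$, we also have the identity:
$$\tilde f\,\tilde h=\widetilde{f'h}-h(s)r(s,t)-h(t)r(t,s)$$
Since $\rho$ is symmetric and $x_1\in E_1$, this gives:
$$\mathcal E(f(x_1),h(x_1))=\lambda_1\int sf'h\,d\mu-2\iint h(s)r(s,t)\rho(s,t)\,d\mu\,d\mu$$
Take $f(s)=s^k$ and $h=p_k$. Then the left side is $\lambda_k\int s^kp_k\,d\mu$, and:
$$r(s,t)=\sum_{j=0}^{k-2}(k-1-j)s^{k-2-j}t^j$$
As $p_k$ is orthogonal to the polynomials of lower degree, step 1 yields:
$$\lambda_k=k\lambda_1+2\sum_{j=0}^{k-2}(k-1-j)\gamma_j$$
Thus $\lambda_{k+1}-2\lambda_k+\lambda_{k-1}=2\gamma_{k-1}$, for any $k\geq1$.

\underline{3. Summation.} The recurrence for $d_k$ gives $g_{k+1}+g_{k-1}=Ng_k+(-1)^{k+1}$. So the numbers $\omega_k=g_{k+1}g_{k-1}-g_k^2$ satisfy $\omega_{k+1}-\omega_k=(-1)^k(g_k+g_{k+1})$. Since $\omega_0=-1$, we obtain $\omega_k=(-1)^{k+1}g_k$. Now set:
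$$\theta_k=\frac{d_{k+1}-d_k}{g_k}=\frac{g_{k+1}-g_{k-1}}{g_k}$$
Then $\theta_0=N-1=\lambda_1-\lambda_0$, and for $k\geq1$:
$$\theta_k-\theta_{k-1}=\frac{\omega_k+\omega_{k-1}}{g_kg_{k-1}}=(-1)^{k-1}\left(\frac{1}{g_{k-1}}-\frac{1}{g_k}\right)=2\gamma_{k-1}$$
By step 2, $\theta_k=\lambda_{k+1}-\lambda_k$. These numbers are positive because $d_k$ is increasing. Finally, $(N+2)g_k=d_{k+1}+d_k+(-1)^k$, so $g_{k+1}/g_k$ tends to the root $y>1$ of $y+y^{-1}=N$, and $\theta_k\to y-y^{-1}=\sqrt{N^2-4}$.
\end{proof}

\section{Further results, open questions}

We keep the notations of section 5. The eigenvalues of the invariant Markov generators found in \cite{dfw} are, up to the sign convention,
$$b\,q_k'(1)+\int\frac{1-q_k(t)}{1-t}\,d\nu(t)$$
with $b\geq0$, and with $\nu$ a finite positive measure. The proposal made there is $\nu=0$.

Our operator has $b=N-2$ and $\nu=\mu$, and the two summands have a geometric meaning. The directions of unitary conjugation are described by the row $B$ with entries $B_i=1\otimes x_i-x_i\otimes1$. We have $BB^*=2(1-\Gamma)$ and $DB^*=0$, so the projection $\Pi^v=B^*(BB^*)^{-1}B$ is dominated by $\Pi$.

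\begin{proposition}
The forms obtained by replacing $\Pi$ with $\Pi^v$, and with $\Pi-\Pi^v$, are diagonal on the spaces $E_k$. Their eigenvalues are, respectively:
$$\int\frac{1-q_k(t)}{1-t}\,d\mu(t),\qquad(N-2)\,q_k'(1)$$
\end{proposition}

\begin{proof}
We have $\partial P\,B^*=1\otimes P-P\otimes1$, so invariance follows as in Proposition 5.4. By Lemma 5.1, with $c_j'=\frac12\int q_j(1-t)^{-1}d\mu$, the eigenvalue of the first form on $E_k$ is:
$$v_k=\iint(p_k(s)-p_k(t))^2\sum_jc_j'p_j(s)p_j(t)\,d\mu\,d\mu=2c_0'-2c_k'$$
This is the first formula. Now write the recurrence as:
$$d_k(1-t)q_k=g_k(q_k-q_{k+1})-g_{k-1}(q_{k-1}-q_k)$$
Dividing by $1-t$ and integrating gives $g_k(v_{k+1}-v_k)=1$. Differentiating at $t=1$ gives:
$$g_k\big(q_{k+1}'(1)-q_k'(1)\big)=d_0+\ldots+d_k$$
Since $(N-2)(d_0+\ldots+d_k)+1=d_{k+1}-d_k$, Theorem 5.5 shows that $\lambda_k=v_k+(N-2)q_k'(1)$, which is the second formula.
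\end{proof}

We can also supply the eigenvalues which were left unspecified in \cite[Definition 6.6]{ban}:

\begin{proposition}
The triple $(\mathcal A,L^2(M),\sqrt\Delta)$ is a spectral triple, and its quantum isometry group, in the sense of \cite{bgo}, \cite{ban}, is $O_N^+$.
\end{proposition}

\begin{proof}
The resolvent is compact, since $\lambda_k\to\infty$. We have $x_iE_k\subset E_{k-1}\oplus E_{k+1}$, and the increments of $\sqrt{\lambda_k}$ are bounded, so the commutators with $\mathcal A$ are bounded. The $\lambda_k$ being distinct, the last assertion is \cite[Theorem 6.7]{ban}.
\end{proof}

Finally, the free hyperspherical law appears in our model in two different ways:

\begin{proposition}
Under $\mathbb P_{n,\beta}$, as $n\to\infty$ and then $\beta\to\infty$, the eigenvalue distribution of each $X_i$ converges weakly in probability to $\mu$. So does the eigenvalue distribution of the completely positive map $H\to\sum X_iHX_i$ on $M_n$.
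\end{proposition}

\begin{proof}
The moments of both distributions are trace polynomials. By Theorem 4.3 they converge to those of $x_i$ and of $\Gamma$. Both elements have law $\mu$, which is compactly supported.
\end{proof}

Several questions remain. The first is to exchange the two limits, that is, to prove Theorem B for the Gelfand--Leray measure on the exact solutions. Our argument does not apply directly, since the multiplier $F=2\beta(S-1)$ is not controlled in $L^2$ as $\beta\to\infty$. Next, Theorem 3.3 determines the symmetry of the limit points, but we do not know whether they are unique at fixed $\beta$, nor whether operator norms converge. Lastly, we have proved convergence of the Dirichlet forms on polynomials, for the real sphere. Convergence of the associated diffusions, and the spectrum of the complex sphere, are still to be worked out.

\end{document}
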